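\documentclass[a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Lb}{\mathcal L}
\newcommand{\I}{\mathbf I}
\newcommand{\kk}{\mathbf k}
\newcommand{\rr}{\mathbf r}
\newcommand{\tk}{\mathbf t}
\newcommand{\cc}{\mathbf c}
\newcommand{\HH}{\mathrm H}
\newcommand{\hh}{\mathrm h}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\cok}{\mathrm{cok}}
\newcommand{\alg}{\mathrm{alg}}
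\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MBP}{\mathrm{MBP}}
\newcommand{\XX}{\widetilde{\mathcal X}}

\title{The real cycle class map without cellularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Hornbostel, Wendt, Xie and Zibrowius proved that the real cycle class map
$\HH^i(X,\I^j(\Lb))\to\HH^i(X(\R),\Z(\Lb))$ is bijective for $j\ge i$ if $X$ is smooth and cellular. For such $X$, its source does not change when $\I^j$ is divided by its torsion subsheaf. With these reduced coefficients, we show that the map is bijective for $j>i$ on every smooth variety with compact real locus, and that for $j=i$ it is an isomorphism onto the group of classes which are algebraic modulo~$2$. We deduce a formula for the reduced $\I$-cohomology of any smooth real variety in all bidegrees. For smooth projective varieties, we also describe the kernel of the unreduced map and characterize when the conclusion of the cellular theorem holds.
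\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The real points of a subvariety of a smooth real variety $X$ carry a fundamental class modulo~$2$. This defines the Borel--Haefliger map $\Ch^i(X)\to\hh^i(X(\R))$ from mod~$2$ Chow groups to mod~$2$ singular cohomology. An integral version needs cycles whose multiplicities are quadratic forms. Taking signatures of the multiplicities gives the real cycle class maps
\[
 \gamma^i_j\colon \HH^i(X,\I^j(\Lb))\longrightarrow \HH^i(X(\R),\Z(\Lb))
\]
of \cite{Jac,HWXZ}. Here $\I^j$ is the $j$-th power of the fundamental ideal in the Witt sheaf, and $\Lb$ is a line bundle.

Hornbostel, Wendt, Xie and Zibrowius \cite[Theorem~5.7]{HWXZ} proved that $\gamma^i_j$ is bijective for $j\ge i$ when $X$ is cellular. Hennig \cite{Hen} extended this to $n$-linear varieties in the range $j\ge i+n$, and an equivariant theory is developed in \cite{MMW}. For general $X$ of dimension $d$, Jacobson \cite{Jac} proved bijectivity for $j>d$. Benoist and Lerbet \cite[Theorem~1.5]{BL} showed that the cokernel is killed by $2^{d-j}$ for $0\le j\le d$, as conjectured in \cite{Ler}. They also gave projective varieties of each dimension $1\le d\le4$ on which $\gamma^0_{d-1}$ is not surjective. So the cellular theorem does not extend verbatim to projective varieties.

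We show that it does extend once $\I^j$ is replaced by its quotient $\I^j_\red$ by the torsion subsheaf. On cellular varieties the two sheaves have the same cohomology. Write $\hh^i_\alg(X(\R))$ for the image of the Borel--Haefliger map, $\HH^i_\alg(X(\R),\Z(\Lb))$ for its preimage under reduction modulo~$2$, and $\beta_\Lb$ for the twisted Bockstein. Our main result, Theorem~\ref{thm:main}, states that for \emph{every} smooth variety with compact real locus
\[
 \HH^i(X,\I^j_\red(\Lb))\cong
 \begin{cases}
  \HH^i(X(\R),\Z(\Lb)) & \text{if } j>i,\\
  \HH^i_\alg(X(\R),\Z(\Lb)) & \text{if } j=i,\\
  \HH^i_\alg(X(\R),\Z(\Lb))\big/\beta_\Lb\,\hh^{i-1}_\alg(X(\R)) & \text{if } j<i.
 \end{cases}
\]
The first two isomorphisms are given by the cycle class map. The same holds for smooth varieties stratified by vector bundles over such varieties, and this contains the cellular theorem. For an arbitrary smooth $X$, the reduced cycle class map is bijective for $j>i+r$ if at most $r$ boundary divisors of a good compactification pass through any real point. This range is optimal for all $i$ and $r$. Theorem~\ref{thm:formula} computes the groups in the remaining bidegrees as well.

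For the original maps $\gamma^i_j$ there are three consequences. First, if $X(\R)$ is compact and $j\ge i$, the kernel of $\gamma^i_j$ consists exactly of the classes of cocycles with torsion coefficients, and there is an analogous statement for Chow--Witt groups (Corollary~\ref{cor:kernel}). Secondly, we obtain the $\I$-cohomology of smooth linear varieties in all bidegrees (Corollary~\ref{cor:linear}). Thirdly, a smooth projective $X$ satisfies the conclusion of the cellular theorem if and only if the torsion subsheaves are acyclic, and $X\times X$ satisfies it if and only if the mod~$2$ Chow motive of $X$ is a sum of Tate motives (Theorem~\ref{thm:converse}).

Surjectivity in the main theorem rests on classical results of Thom and Nash. The real work is injectivity, for which we show that every mod~$2$ class with $j>i$ comes from a compact Nash manifold. To do this we lift the class to a localization of algebraic cobordism and then, by duality, express it in terms of a unimodular row.

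\begin{remark}
The mod~$2$ version of the main theorem in the bidegrees $j=i$ is the theorem of Ischebeck and Sch\"ulting \cite{IS}, and we use it. Our result extends it to integral coefficients and to all bidegrees. Section~\ref{sec:nashclasses} is close in spirit to the work of McCrory and Parusi\'nski \cite{MP} on the Nash constructible filtration of semialgebraic chains. That filtration is defined using connected components of real loci, whereas ours is defined by signs of rational functions alone. Section~\ref{sec:lifting} rests on Vishik's computation of isotropic motivic cohomology of a point \cite{Vis}. The idea of passing from there to the Brown--Peterson spectrum is taken from Tanania's work on cellular isotropic spectra \cite{Tan23,Tan25}.
\end{remark}

\begin{remark}
We do not compute the cohomology of the torsion subsheaves in general. For a variety without real points it is all of $\I$-cohomology. Nor do we treat other real closed fields, since the proof uses the Stone--Weierstrass theorem.
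\end{remark}

\emph{Structure of the paper:} Section~\ref{sec:prelim} introduces the reduced sheaves. Section~\ref{sec:nash} studies the classes of Nash manifolds, and Section~\ref{sec:lifting} shows that there are no others. The comparison theorems are proved in Section~\ref{sec:comparison} and applied to the unreduced map in Section~\ref{sec:unreduced}.

\section{Preliminaries and notation}\label{sec:prelim}

Varieties are separated and of finite type over $\R$, and smooth varieties are taken to be equidimensional. Fields are finitely generated over $\R$. We write $d=\dim X$ and $\rho\colon X(\R)\to X$ for the inclusion. Singular homology and cohomology with $\Z/2$-coefficients are denoted by $\hh_*$ and $\hh^*$.

\subsection{Recollections on homotopy modules and the signature}

Homotopy modules form the heart of the homotopy $t$-structure on $\mathcal{SH}(\R)$, and exactness of a sequence of them can be tested on fields \cite{Mor04}. If $\mathbf M_*$ is a homotopy module and $X$ is smooth, the Zariski and Nisnevich cohomology of $\mathbf M_j(\Lb)$ are both computed by the Gersten complex
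\[
 C^i(X,\mathbf M_j(\Lb))=\bigoplus_{x\in X^{(i)}}\mathbf M_{j-i}\bigl(\kappa(x),\Lb\otimes\det(\mathfrak m_x/\mathfrak m_x^2)^\vee\bigr),
\]
see \cite[Chapter~5]{Mor12}. Thus localization, d\'evissage and homotopy invariance are available. Homotopy modules over Milnor K-theory are the same as cycle modules \cite{Deg}. Their cohomology needs no twists, and has proper pushforwards and an action of Chow correspondences \cite{Ros}.

We use the homotopy modules $\I^*$, with $\I^j=\mathbf W$ for $j\le0$, and $\kk_*=\mathbf K^{\mathrm M}_*/2$. By \cite{OVV} we have $\kk_j\cong\I^j/\I^{j+1}$. Put $\epsilon=\{-1\}\in\kk_1(\R)$. By \cite[Section~8]{Jac}, the colimits of $\I^j$ along multiplication by $2$ and of $\kk_j$ along multiplication by $\epsilon$ are $\rho_*\Z$ and $\rho_*\Z/2$. The maps to the colimits,
\[
 \sigma_j=2^{-j}\operatorname{sign}\colon\I^j\to\rho_*\Z
 \qquad\text{and}\qquad
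 \bar\sigma_j\colon\kk_j\to\rho_*\Z/2,
\]
form morphisms of homotopy modules, and they are isomorphisms on $X$ for $j>d$. Over a field, $\bar\sigma_j\{a_1,\dots,a_j\}$ is the characteristic function of the set of orderings for which all $a_s$ are negative.

The cohomology of $\rho_*\Z(\Lb)$ and $\rho_*\Z/2$ is that of $X(\R)$. This identification is natural on the level of complexes, and it respects supports and products \cite[Sections~3 and~4]{HWXZ}. The map $\gamma^i_j$ is induced by $\sigma_j$.

\subsection{The reduced sheaves}

\begin{definition}
We write $\I^j_\tor$, $\I^j_\red$ and $\I^j_\cok$ for the kernel, image and cokernel of $\sigma_j$, and $\tk_j$, $\rr_j$ and $\cc_j$ for those of $\bar\sigma_j$. The \textbf{reduced cycle class map} is the map $\HH^i(X,\I^j_\red(\Lb))\to\HH^i(X(\R),\Z(\Lb))$ induced by $\I^j_\red\subset\rho_*\Z$.
\end{definition}

All six families are homotopy modules. By the description of the colimits, $\I^j_\tor$ is the torsion subsheaf of $\I^j$, and $\tk_*$ consists of the elements killed by a power of $\epsilon$. We have $\rr_j\subset\rr_{j+1}$, and $\rr_j=0$ for $j<0$. In particular, $\HH^i(X,\rr_j)=0$ for $j<i$.

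The next lemma is a known consequence of \cite{OVV}, often called Lam's conjecture.

\begin{lemma}\label{lem:exact}
There are $\mathbb G_m$-equivariant exact sequences
\begin{gather*}
 0\to\I^{j+1}_\tor\to\I^j_\tor\to\tk_j\to0,\qquad
 0\to\I^{j+1}_\red\to\I^j_\red\to\rr_j\to0,\\
 0\to\I^{j+1}_\cok\to\I^j_\cok\to\cc_j\to0.
\end{gather*}
\end{lemma}

\begin{proof}
The maps $\sigma_{j+1},\sigma_j,\bar\sigma_j$ take the sequence $0\to\I^{j+1}\to\I^j\to\kk_j\to0$ to $0\to\rho_*\Z\xrightarrow{2}\rho_*\Z\to\rho_*\Z/2\to0$. By the snake lemma, it suffices to show that $\I^j_\tor(F)\to\tk_j(F)$ is onto for each field $F$. This is clear if $F$ has no ordering. Otherwise, an element of $\tk_j(F)$ is killed by a nonzero pure symbol $\epsilon^\ell$. By \cite[Theorem~3.3]{OVV}, the annihilator of such a symbol is generated by elements $\{a\}$ of degree one. Each such $a$ is totally positive, so $\{a\}$ lifts to $\langle1,-a\rangle\in\I^1_\tor(F)$.
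\end{proof}

\subsection{Recollections on semialgebraic chains}

The group $C^i(X,\rho_*\Z/2)$ is the group of semialgebraic mod~$2$ chains of dimension $d-i$ with closed support in $X(\R)$. The differential is the boundary of chains. Proper pushforward, given by summing over extensions of orderings, is the pushforward of chains. See \cite{Sch}, \cite[Section~3.3 and Appendix~A]{HWXZ} and \cite[Appendix]{MP}.

Therefore $C^i(X,\rr_j)$ is the subgroup of chains \emph{with coefficients in $\rr_{j-i}$}. These are the chains which, on each $(d-i)$-dimensional subvariety, are generically a sum of sets $\{a_1<0,\dots,a_{j-i}<0\}$ defined by rational functions.

\begin{lemma}\label{lem:support}
Let $X$ be smooth.
\begin{enumerate}
\item If $U\subset X$ is open and contains $X(\R)$, then $U$ and $X$ have the same Gersten complexes for $\rr_j$ and for $\cc_j$.
\item If $Z\subset X$ is closed of codimension $\ge i$, then the map
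\[
 \HH^i_Z(X,\rr_j)\to\hh^i_{Z(\R)}(X(\R))\cong\hh^{\mathrm{BM}}_{d-i}(Z(\R))
\]
is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Artin--Lang theorem, no residue field of $X\setminus U$ has an ordering.

(2) The Gersten complexes with support in $Z$ vanish in degrees $<i$. So the map is an inclusion between groups of cocycles.
\end{proof}

\section{Nash cycles}\label{sec:nash}

In this section $X$ is smooth and projective, $M=X(\R)$, and $k=d-i$. Nash manifolds are assumed to be affine, as $M$ is. Every closed smooth manifold has a Nash structure \cite[Section~14.1]{BCR}. Smooth maps between compact Nash manifolds have $C^1$-approximations by Nash maps, by the Weierstrass theorem and the existence of Nash tubular neighbourhoods \cite[Section~8.9]{BCR}.

\subsection{The classes of Nash manifolds}\label{sec:nashclasses}

\begin{lemma}\label{lem:coefficients}
Let $N$ be a compact Nash manifold, $f\colon N\to M$ a Nash map, and $\varphi\colon N\to\R$ a Nash function with $0$ as a regular value. Then the chain $f_*[N]$ has coefficients in $\rr_1$, and the chain $f_*[\varphi\le0]$ has coefficients in $\rr_2$.
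\end{lemma}

\begin{proof}
We may assume that $N$ is connected. By the Artin--Mazur theorem \cite[Theorem~8.4.4]{BCR}, $N$ is Nash diffeomorphic to an open subset of a nonsingular irreducible real algebraic set on which $f$ and $\varphi$ become regular. After compactifying and resolving, $N$ is a connected component of $W(\R)$ for a smooth projective variety $W$. The map $f$ is then induced by a morphism $W\to X$, and $\varphi\in\R(W)^\times$.

By the Stone--Weierstrass theorem, some $e\in\R(W)^\times$ is negative on $N$ and positive on the other components of $W(\R)$. As chains on $W$, we have $[N]=\bar\sigma_1\{e\}$ and $[\varphi\le0]=\bar\sigma_2\{e,\varphi\}$. Pushforward preserves coefficients in $\rr_1$ and in $\rr_2$, because $\rr_*$ is a cycle submodule.
\end{proof}

\begin{definition}
Let $j>i$. A \textbf{Nash class} in $\HH^i(X,\rr_j)$ is the class of a cycle $f_*[N]$, where $N$ is a compact $k$-dimensional Nash manifold and $f\colon N\to M$ is a Nash map.
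\end{definition}

Taking disjoint unions shows that the Nash classes form a subgroup.

\begin{proposition}\label{prop:nash}
For $j>i$, the Nash classes in $\HH^i(X,\rr_j)$ map isomorphically onto $\hh^i(M)\cong\hh_k(M)$.
\end{proposition}

\begin{proof}
The map $\mathfrak N_k(M)\to\hh_k(M)$ from unoriented bordism is onto. Its kernel is generated by maps of the form $P\times N'\to N'\to M$ with $\dim P>0$, see \cite[Section~17]{CF}. Every bordism class has a Nash representative, so we obtain surjectivity.

Suppose that $f_*[N]$ vanishes in $\hh_k(M)$. The generators $P\times N'\to M$ can be chosen Nash, and they define the zero chain since their images have dimension $<k$. After adding some of them to $N$, we may assume that $(N,f)$ bounds. Doubling a null-bordism gives a closed manifold $B$, a smooth function $\varphi$ on $B$ with regular zero set $N$, and a smooth extension $F\colon B\to M$ of $f$.

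Give $B$ a Nash structure and choose close Nash approximations $\varphi'$ and $F'$. Then $N'=\{\varphi'=0\}$ is a Nash manifold, and there is a diffeomorphism $\psi\colon N\to N'$ close to the inclusion $N\subset B$. By approximation we may take $\psi$ to be Nash for the given structure on $N$. With $f'=F'\psi$ we have
\[
 \partial F'_*[\varphi'\le0]=f'_*[N].
\]
The map $f'$ is close to $f$. So, using a Nash tubular retraction $\pi$ onto $M$, we can define a Nash map
\[
 G\colon N\times S^1\to M,\qquad G(x,(u,v))=\pi\bigl(\tfrac{1+u}2f(x)+\tfrac{1-u}2f'(x)\bigr).
\]
It satisfies $\partial G_*[v\le0]=f_*[N]+f'_*[N]$. By Lemma~\ref{lem:coefficients}, $f_*[N]$ is therefore the boundary of a chain with coefficients in $\rr_2\subset\rr_{j-i+1}$. This chain lies in $C^{i-1}(X,\rr_j)$.
\end{proof}

\begin{corollary}\label{cor:kuenneth}
Let $P$ be smooth and projective with $\hh^*_\alg(P(\R))=\hh^*(P(\R))$. For $j>i$, every Nash class in $\HH^i(X\times P,\rr_j)$ is a sum of products $\alpha_s\times e_s$, where $e_s\in\HH^{c_s}(P,\rr_{c_s})$ and $\alpha_s\in\HH^{i-c_s}(X,\rr_{j-c_s})$ is a Nash class.
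\end{corollary}

\begin{proof}
Let $\alpha$ be the class of a Nash cycle $f_*[N]$, and let $Z$ be the Zariski closure of $f(N)$. Let $e$ be the class of a subvariety $Z'\subset P$, with resolution $p\colon\tilde Z'\to Z'$. The product $\alpha\times e$ has a lift with support in $Z\times Z'$ whose topological class is $(f\times p)_*[N\times\tilde Z'(\R)]$. By Lemma~\ref{lem:support}(2), it is a Nash class. Such products span $\hh^i(M\times P(\R))$ by the K\"unneth formula. By Proposition~\ref{prop:nash}, they span the group of Nash classes.
\end{proof}

\subsection{The classes of unimodular rows}

Let $U\subset X$ be an open subset containing $M$, and let $m\ge1$. A morphism
\[
 b\colon S^{m-1}\wedge U_+\to\A^n\setminus0
\]
in the pointed motivic homotopy category suspends to $S^m\wedge U_+\to\A^n/(\A^n\setminus0)$. Pulling back the generator of $\HH^n_{\{0\}}(\A^n,\rr_n)=\Z/2$ gives a class
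\[
 [b]\in\HH^{n-m}(U,\rr_n)=\HH^{n-m}(X,\rr_n).
\]

\begin{proposition}\label{prop:rows}
The class $[b]$ is a Nash class.
\end{proposition}

\begin{proof}
Put $i=n-m$. Choose forms $p_s$ of equal positive degree which cut out $X\setminus U$, and replace $U$ by $\{\sum p_s^2\ne0\}$. By Lemma~\ref{lem:support}(1), we may thus assume that $U=\operatorname{Spec}A$ is affine.

(1) Let $\Delta^\bullet$ denote the algebraic simplices. By affine representability \cite[Section~4.2]{AHW}, the space of motivic maps $U\to\A^n\setminus0$ is equivalent to the simplicial set $\mathrm{Um}_n(A[\Delta^\bullet])$ of unimodular rows.

This simplicial set is a Kan complex. Indeed, the kernel of a row over $A[\Delta^q]$ is extended from $A$ by Lindel's theorem \cite{Lin}, so the row lies in the $\mathrm{GL}_n$-orbit of a constant row. Hence $\mathrm{Um}_n(A[\Delta^\bullet])$ is a disjoint union of homogeneous spaces of the simplicial group $\mathrm{GL}_n(A[\Delta^\bullet])$.

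It follows that $b$ is represented by compatible unimodular rows on the faces of $U\times\Delta^m$. As the simplicial group $A[\Delta^\bullet]$ is contractible, these rows extend to a morphism $g\colon U\times\Delta^m\to\A^n$.

(2) Let $t_0,\dots,t_m$ be the coordinates of $\Delta^m$. Replacing $g$ by $g-t_0\cdots t_m\,a$ with $a\in\R^n$ does not change it on the faces. By generic smoothness for $g/(t_0\cdots t_m)$, we can arrange that $W=g^{-1}(0)$ is empty or smooth of dimension $d+m-n=k$.

Let $\Delta\subset\Delta^m(\R)$ be the compact standard simplex. Since $W$ misses the faces,
\[
 N=W(\R)\cap(M\times\Delta)
\]
is a compact union of components of $W(\R)$. It is thus a compact Nash manifold, and the projection $f\colon N\to M$ is a Nash map.

(3) Let $Z\subset U$ be the closure of the projection of $W$. It has codimension $\ge i$. Write $\partial\Delta^m$ for the union of the faces, taken as a presheaf. The morphism $g$ has no zeros on $U\times\partial\Delta^m$ or on $(U\setminus Z)\times\Delta^m$, so it induces a map
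\[
 \bigl(U/(U\setminus Z)\bigr)\wedge\bigl(\Delta^m/\partial\Delta^m\bigr)\longrightarrow\A^n/(\A^n\setminus0).
\]
Since $\Delta^m/\partial\Delta^m\simeq S^m$, this lifts $[b]$ to $\HH^i_Z(U,\rr_n)$.

We compute the topological class of the lift on real points, where the inclusion of $\Delta$ in $\Delta^m(\R)$ is a homotopy equivalence on each face. The class is the pullback under $g$ of the generator of $\hh^n(\R^n,\R^n\setminus0)$ to
\[
 \hh^n\bigl((M,M\setminus Z(\R))\times(\Delta,\partial\Delta)\bigr)\cong\hh^i(M,M\setminus Z(\R)).
\]
Duality identifies this isomorphism with the projection $\hh_k(Z(\R)\times\Delta)\to\hh_k(Z(\R))$. As $g$ is transverse to $0$, the pullback is dual to $[N]$. So the topological class of the lift is $f_*[N]\in\hh_k(Z(\R))$. By Lemma~\ref{lem:support}(2), the lift is the cocycle $f_*[N]$ itself.
\end{proof}

\section{Lifting to algebraic cobordism}\label{sec:lifting}

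We now show that all classes with $j>i$ are Nash classes. We work in $\mathcal{SH}(\R)$ and omit $\Sigma^\infty$. A spectrum is \emph{$c$-connective} if its homotopy modules $\underline\pi_t$ vanish for $t<c$. Thom spaces of rank $c$ bundles are $c$-connective, and connectivity adds under smash products.

Let $E$ be the spectrum corresponding to $\rr_*$, so that $E^{p,q}(X)=\HH^{p-q}(X,\rr_q)$. It is a commutative ring spectrum. It is oriented, since $\rr_*$ is a quotient ring of $\mathbf K^{\mathrm M}_*=\underline\pi_0\MGL$.

\subsection{Recollections on isotropic localization and cobordism}

Let $Q_\nu\subset\P^\nu$ be the quadric $x_0^2+\dots+x_\nu^2=0$. Fix $\ell\ge2$, and let $Q=Q_{2^\ell-1}$ be the Pfister quadric of $\epsilon^\ell$. Let $\mathcal X$ be the \v Cech simplicial scheme of $Q$, and let $\XX$ be the cofibre of $\mathcal X_+\to S^0$. It is $0$-connective. We use three facts.

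\smallskip
(A) If a smooth variety $T$ has a morphism to $Q$, then $T_+\wedge\XX=0$. If a spectrum $D$ vanishes over all residue fields of a smooth variety $T$, then $T_+\wedge D=0$, by \cite[Proposition~B.3]{BH}. For $T=Q$, the latter implies that $D\to D\wedge\XX$ is an equivalence.

\smallskip
(B) Let $\mathbb H$ be the mod~$2$ motivic cohomology spectrum, and let $F$ be a field in which $\epsilon^\ell\neq0$. For $0\le t<2^{\ell-1}$, the graded module $\underline\pi_t(\mathbb H\wedge\XX)(F)$ is free of rank one over $\kk_*(F)/\ker(\epsilon^\ell)$. For $t=0$ it is generated by the unit.

This is part of \cite[Theorem~3.5]{Vis}, where the generator is called $r_I$, with $t=\sum_{s\in I}2^s$. It is stated there for the graded endomorphisms of the motive of $\XX$, which is equivalent because $\XX$ is idempotent. If $\epsilon^\ell=0$ in $F$, then $Q(F)\ne\emptyset$ and $\XX$ vanishes over $F$.

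\smallskip
(C) The motivic Brown--Peterson spectrum $\MBP$ at the prime $2$ is a $0$-connective $\MGL_{(2)}$-module. As a spectrum it is a retract of $\MGL_{(2)}$. With $v_0=2$, the Hopkins--Morel theorem gives $\MBP/(v_0,v_1,\dots)\simeq\mathbb H$. See \cite{Vez} and \cite[Sections~6 and~7]{Hoy}. Here $v_s$ lies in the Lazard ring $\mathbb L_{(2)}=\pi_{2*,*}\MGL_{(2)}$ and has weight $2^s-1$.

\subsection{A factorization through Thom spectra}

Put $\mathcal B=\MBP\wedge\XX$.

\begin{lemma}\label{lem:BP}
We have $\underline\pi_0\mathcal B\cong\kk_*/\ker(\epsilon^\ell)$ and $\underline\pi_t\mathcal B=0$ for $0<t<2^{\ell-1}$.
\end{lemma}

\begin{proof}
The ideal $(v_0,\dots,v_{\ell-1})$ of $\mathbb L_{(2)}$ is generated by the classes of the quadrics $Q_{2^s}$, of dimension $2^s-1$, for $s<\ell$. This is the usual criterion: $[Q_1]=2$, and for $s\geq1$ all Chern numbers of $Q_{2^s}$ are even while its Milnor number is $2$ modulo $4$.

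Let $D$ be an $\MGL_{(2)}$-module. Multiplication by $[Q_{2^s}]$ on $D\wedge\XX$ factors through $\MGL\wedge(Q_{2^s})_+\wedge D\wedge\XX$. For $s<\ell$ this spectrum is zero by~(A), since $Q_{2^s}\subset Q$. Hence $v_s$ acts on $D\wedge\XX$ by the zero map, and
\[
 (D/v_s)\wedge\XX\simeq(D\wedge\XX)\vee\Sigma^{2^s}\bigl(\mathbb G_m^{\wedge(2^s-1)}\wedge D\wedge\XX\bigr).
\]
By iteration we find integers $w(t)$, with $w(0)=0$, such that
\[
 \MBP/(v_0,\dots,v_{\ell-1})\wedge\XX\simeq\bigvee_{0\le t<2^\ell}\Sigma^t\bigl(\mathbb G_m^{\wedge w(t)}\wedge\mathcal B\bigr).
\]
By (C), the map from this spectrum to $\mathbb H\wedge\XX$ has $2^\ell$-connective cofibre. It is thus an isomorphism on $\underline\pi_t$ for $t<2^{\ell-1}$. Taking $t=0$ and using (B) gives the first claim.

Let $0<t<2^{\ell-1}$, and let $F$ be a field with $\epsilon^\ell\ne0$. Up to shifts of grading, $\underline\pi_t\mathcal B(F)\oplus\underline\pi_0\mathcal B(F)$ is a direct summand of $\underline\pi_t(\mathbb H\wedge\XX)(F)$. By (B), the latter is a cyclic graded module over the connected graded algebra $\kk_*(F)$, so it is indecomposable. Since $\underline\pi_0\mathcal B(F)\ne0$, we get $\underline\pi_t\mathcal B(F)=0$. Over all other fields, $\mathcal B$ vanishes.
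\end{proof}

Next we replace $\XX$ by $\mathcal Y=\operatorname{colim}_\nu\P^\nu/Q_\nu$. Its advantage is that the dual of each $\P^\nu/Q_\nu$ is a Thom spectrum over a variety with compact real locus.

\begin{lemma}\label{lem:Y}
Every map $\phi\colon\mathcal B\to E$ factors through $\MGL_{(2)}\wedge\mathcal Y$.
\end{lemma}

\begin{proof}
We first show that $\mathcal Y$ vanishes over each residue field $F$ of $Q$. The Pfister form $2^\ell\langle1\rangle$ is hyperbolic over $F$. So if $\nu+1=2c$ is a multiple of $2^\ell$, then $Q_\nu$ has an equation $\sum_{s=1}^cx_sy_s=0$ over $F$. Let $\Lambda=\{x=0\}$. Both $Q_\nu\setminus\Lambda$ and $\P^\nu\setminus\Lambda$ are vector bundles over $\{y=0\}$, so the inclusion between them is an equivalence. By purity, $\P^\nu/Q_\nu$ is the cofibre of a map from a Thom space of rank $c-1$ over $\Lambda$ to one of rank $c$. It is therefore $c$-connective. Letting $c$ grow shows that $\mathcal Y_F=0$. By (A), $\mathcal Y\simeq\XX\wedge\mathcal Y$.

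The spectrum $E$ vanishes over fields without orderings. So $E\wedge(Q_\nu)_+=0$ by (A), and $E\wedge\mathcal Y\simeq E\wedge\P^\infty_+$. If $u\colon S^0\to\mathcal Y$ is given by a real point, then $E\wedge u$ has a retraction $p$. Thus
\[
 \phi=p\circ(\phi\wedge\mathcal Y)\circ(\mathcal B\wedge u)
\]
factors through $\mathcal B\wedge\mathcal Y\simeq\MBP\wedge\mathcal Y$. By (C), this is a retract of $\MGL_{(2)}\wedge\mathcal Y$.
\end{proof}

\begin{proposition}\label{prop:factor}
Let $X$ be smooth. Every class in $\HH^i(X,\rr_j)$, viewed as a map $\Sigma^{j-i}X_+\to\Sigma^{2j,j}E$, factors through $\Sigma^{2j,j}K$ for a spectrum of the form
\[
 K=\Th_G(\mathcal S-a)\wedge\P^\nu/Q_\nu.
\]
Here $G$ is a Grassmannian, with tautological subbundle $\mathcal S$ of rank $a$.
\end{proposition}

\begin{proof}
We may assume $i\geq 0$. Take $\ell=d+2$. If $F$ is a residue field of $X$, then $\tk_q(F)=0$ for $q>d$, so $\tk_*(F)=\ker(\epsilon^\ell)$. Hence the quotient map $\underline\pi_0\mathcal B\to\rr_*$ is an isomorphism on the Gersten complexes of $X$.

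By Lemma~\ref{lem:BP}, the fibre of $\mathcal B\to\underline\pi_0\mathcal B$ is $2^{\ell-1}$-connective. Since $X$ has Nisnevich cohomological dimension at most $d<2^{\ell-1}$, the class lifts to $\Sigma^{2j,j}\mathcal B$. By Lemma~\ref{lem:Y}, it then factors through $\Sigma^{2j,j}\MGL_{(2)}\wedge\mathcal Y$. Finally, $\MGL_{(2)}$ is a filtered colimit of copies of $\MGL$, and $\MGL\wedge\mathcal Y$ is a filtered colimit of spectra $K$ as above. The claim follows because $X_+$ is compact.
\end{proof}

\subsection{Representability by Nash manifolds}

\begin{theorem}\label{thm:allnash}
If $X$ is smooth and projective and $j>i$, then every class $\alpha\in\HH^i(X,\rr_j)$ is a Nash class.
\end{theorem}

\begin{proof}
Put $m=j-i\geq1$, and factor $\alpha$ as
\begin{equation}\label{eq:factor}
 \Sigma^mX_+\longrightarrow\Sigma^{2j,j}K\longrightarrow\Sigma^{2j,j}E
\end{equation}
using Proposition~\ref{prop:factor}.

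(1) We first dualize $K$. By Atiyah duality \cite[Section~2.4]{CD}, the dual of $(Q_\nu)_+\to\P^\nu_+$ is the collapse map $\Th_{\P^\nu}(-T_{\P^\nu})\to\Th_{Q_\nu}(-T_{Q_\nu})$. Its fibre is the Thom spectrum of $-T_{\P^\nu}$ over $\P^\nu\setminus Q_\nu$. So the dual of $K$ is
\[
 K^\vee\simeq\Th_{V_0}(a-\mathcal S-T_G-T_{\P^\nu}),\qquad V_0=G\times(\P^\nu\setminus Q_\nu).
\]
The bundle $\mathcal S$ is a subbundle of a trivial bundle, and the two tangent bundles are quotients of trivial bundles. Thom spectra are multiplicative in short exact sequences. Hence
\[
 (\Sigma^{2j,j}K)^\vee\simeq\Sigma^{-2n,-n}\Th_{V_0}(\xi)
\]
for some $n$ and some vector bundle $\xi$ on $G\times\P^\nu$.

(2) The first map in \eqref{eq:factor} is adjoint to a stable map
\[
 S^{m-1}\wedge X_+\wedge\Th_{V_0}(\xi)\longrightarrow S^{2n-1,n}\simeq\A^n\setminus0.
\]
Its source is a compact motivic space, so it comes from an unstable map after finitely many $\P^1$-suspensions \cite[Theorem~5.2]{Voe}. Each suspension replaces $(\xi,n)$ by $(\xi\oplus\mathcal O,n+1)$. We may therefore assume that the map is unstable.

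Let $P=\P(\xi\oplus\mathcal O)$ be the projective bundle over $G\times\P^\nu$, and let $V\subset P$ be the preimage of $V_0$. Then $P$ is smooth and projective, $\hh^*(P(\R))$ is algebraic, and $V$ contains $P(\R)$. Composing with the quotient map $V_+\to\Th_{V_0}(\xi)$ gives
\[
 b\colon S^{m-1}\wedge(X\times V)_+\to\A^n\setminus0.
\]
By Proposition~\ref{prop:rows} for $X\times P$ and Corollary~\ref{cor:kuenneth}, we have $[b]=\sum\alpha_s\times e_s$, with Nash classes $\alpha_s$ on $X$ and classes $e_s\in E^{2c_s,c_s}(V)$.

(3) The second map in \eqref{eq:factor} is adjoint to a class in $E_{2(n-j),n-j}(\Th_{V_0}(\xi))$. By the projective bundle theorem, it lifts to a class $z\in E_{2(n-j),n-j}(V)$. Under duality, composition becomes the slant product, and $[b]$ is the image of $b$ under the unit of $E$. Therefore
\[
 \alpha=[b]/z=\sum_s\langle e_s,z\rangle\,\alpha_s.
\]
Each coefficient lies in a group $E^{2q,q}(\R)=\HH^q(\operatorname{Spec}\R,\rr_q)$. This group is $\Z/2$ for $q=0$ and zero otherwise. So $\alpha$ is a sum of Nash classes.
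\end{proof}

\section{The comparison theorems}\label{sec:comparison}

\subsection{Coefficients modulo two}

\begin{theorem}\label{thm:mod2}
Let $X$ be smooth and projective. The map $\HH^i(X,\rr_j)\to\hh^i(X(\R))$ is injective for all $i$ and $j$, and bijective for $j>i$.
\end{theorem}

\begin{proof}
For $j>i$, combine Proposition~\ref{prop:nash} and Theorem~\ref{thm:allnash}. For $j<i$ the source is zero. For $j=i$, the source is the quotient of $\Ch^i(X)$ by the classes of the subvarieties whose function field has no ordering. These are the subvarieties whose real points are not Zariski dense. By the theorem of Ischebeck and Sch\"ulting \cite[Main Theorem~4.3]{IS}, their classes generate the kernel of the Borel--Haefliger map.
\end{proof}

\begin{definition}
A smooth variety $X$ has \textbf{depth $\le r$} if it has a finite filtration by closed subsets whose successive differences are vector bundles over varieties $Y=\bar Y\setminus(D_1\cup\dots\cup D_p)$ of the following kind: $\bar Y$ is smooth and complete, the $D_s$ are smooth divisors with simple normal crossings, and each real point of $\bar Y$ lies on at most $r$ of them.
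\end{definition}

By the theorems of Nagata and Hironaka, every smooth variety has depth $\le d$. Cellular varieties have depth $0$. So do varieties with compact real locus, because $X(\R)$ is dense in the real locus of any smooth compactification and hence equal to it.

\begin{proposition}\label{prop:vanishing}
If $X$ has depth $\le r$, then $\HH^i(X,\cc_j)=0$ for $j>i+r$.
\end{proposition}

\begin{proof}
For projective $X$ and $j>i$, the vanishing follows from Theorem~\ref{thm:mod2} and the long exact sequence of $0\to\rr_j\to\rho_*\Z/2\to\cc_j\to0$. If $X$ is complete, choose a birational morphism $\pi\colon X'\to X$ with $X'$ smooth and projective. The same vanishing then follows from $\pi_*\pi^*=\operatorname{id}$.

Next consider $Y=\bar Y\setminus(D_1\cup\dots\cup D_p)$ as in the definition. If $r=0$ or $p=0$, use Lemma~\ref{lem:support}(1). Otherwise put $Y'=\bar Y\setminus(D_1\cup\dots\cup D_{p-1})$ and consider the exact sequence
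\[
 \HH^i(Y',\cc_j)\to\HH^i(Y,\cc_j)\to\HH^i(D_p\cap Y',\cc_{j-1}).
\]
A real point of $D_p$ lies on at most $r-1$ of the other divisors. So both outer terms vanish for $j>i+r$, by induction on $p$.

Homotopy invariance extends the vanishing to vector bundles over $Y$. Finally, for a smooth closed stratum $S\subset X$ of codimension $c$, we have the exact sequence
\[
 \HH^{i-c}(S,\cc_{j-c})\to\HH^i(X,\cc_j)\to\HH^i(X\setminus S,\cc_j).
\]
We conclude by induction on the number of strata.
\end{proof}

\subsection{Integral coefficients}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth real variety of depth $\le r$, with a line bundle $\Lb$. The reduced cycle class map
\[
 \HH^i(X,\I^j_\red(\Lb))\to\HH^i(X(\R),\Z(\Lb))
\]
is bijective for $j>i+r$ and injective for $j=i+r$. If $X$ has depth $0$, for instance if $X(\R)$ is compact, then the following hold.
\begin{enumerate}
\item[(a)] For $j>i$, the map is an isomorphism.
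\item[(b)] For $j=i$, it is an isomorphism onto $\HH^i_\alg(X(\R),\Z(\Lb))$.
\item[(c)] For $j<i$, the natural map $\I^i_\red\to\I^j_\red$ induces an isomorphism
\[
 \HH^i_\alg(X(\R),\Z(\Lb))\big/\beta_\Lb\,\hh^{i-1}_\alg(X(\R))\cong\HH^i(X,\I^j_\red(\Lb)),
\]
under which the cycle class map becomes multiplication by $2^{i-j}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The sheaf $\I^j_\cok$ vanishes on $X$ for $j>d$. By Lemma~\ref{lem:exact}, Proposition~\ref{prop:vanishing} and descending induction on $j$, we obtain
\[
 \HH^i(X,\I^j_\cok(\Lb))=0\qquad\text{for }j>i+r.
\]
The long exact sequence of $0\to\I^j_\red\to\rho_*\Z\to\I^j_\cok\to0$, twisted by $\Lb$, gives the first assertion and hence (a).

(b) Since $\HH^i(X,\I^{i+1}_\cok(\Lb))=0$, the map $\HH^i(X,\I^i_\cok(\Lb))\to\HH^i(X,\cc_i)$ is injective. So an integral class comes from $\HH^i(X,\I^i_\red(\Lb))$ if and only if its reduction comes from $\HH^i(X,\rr_i)$. The latter group is a quotient of $\Ch^i(X)$, so its image is $\hh^i_\alg(X(\R))$.

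(c) For $q<i$, Lemma~\ref{lem:exact} gives an exact sequence
\[
 \HH^{i-1}(X,\rr_q)\to\HH^i(X,\I^{q+1}_\red(\Lb))\to\HH^i(X,\I^q_\red(\Lb))\to0.
\]
The first group vanishes unless $q=i-1$. The sequence maps to the Bockstein sequence of $X(\R)$, in which the first two arrows become $\beta_\Lb$ and multiplication by $2$. Now apply (b).
\end{proof}

\begin{example}
The range $j>i+r$ is optimal for all $i,r\ge0$. Let $C$ be a smooth connected projective curve with two real components $C_1$ and $C_2$, and put $Y=C\times\mathbb G_m^r$. Let $\chi$ be the characteristic function of $C_1\times\R_{<0}^r$. Its reduction does not lie in $\HH^0(Y,\rr_r)$. Otherwise, taking $r$ successive residues would show that the characteristic function of $C_1$ lies in $\rr_0(\R(C))=\Z/2$.

The variety $X=Y\times\P^i$ has depth $\le r$. Push $\chi$ forward to $\HH^i(X(\R),\Z)$ along a real point of $\P^i$. The resulting class does not come from $\HH^i(X,\I^{i+r}_\red)$, as one sees by reducing modulo $2$ and pushing forward to $Y$.
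\end{example}

\subsection{Arbitrary smooth varieties}

We can now compute the groups in all bidegrees. Let $Y$ be smooth and complete with a line bundle $\Lb$. Let $(C^\bullet,\delta)$ be the Gersten complex of $\rho_*\Z(\Lb)$. It is the torsion-free complex of twisted integral semialgebraic chains on $Y(\R)$, graded by codimension. Let $A^i\subset C^i$ consist of the chains whose reduction modulo $2$ is a cycle with class in $\hh^i_\alg(Y(\R))$. Put
\[
 F_j^i(Y,\Lb)=\begin{cases}C^i&\text{if }i<j,\\2^{i-j}A^i&\text{if }i\ge j.\end{cases}
\]
The only algebraic input in this definition is the subgroup $\hh^*_\alg(Y(\R))$.

Write any smooth $X$ as $\bar X\setminus(D_1\cup\dots\cup D_p)$, where $\bar X$ is smooth and complete and the $D_s$ are smooth divisors with simple normal crossings. Extend a given line bundle $\Lb$ on $X$ to $\bar X$. For $S\subset\{1,\dots,p\}$, put $D_S=\bigcap_{s\in S}D_s$ and $\Lb_S=\Lb|_{D_S}\otimes\det\mathcal N_{D_S}\bar X$.

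\begin{theorem}\label{thm:formula}
For every smooth $X$ and all $i$ and $j$, the group $\HH^i(X,\I^j_\red(\Lb))$ is the $i$-th cohomology of the total complex of
\[
 \cdots\to\bigoplus_{|S|=2}F_{j-2}^{\bullet-2}(D_S,\Lb_S)\to\bigoplus_{|S|=1}F_{j-1}^{\bullet-1}(D_S,\Lb_S)\to F_j^\bullet(\bar X,\Lb).
\]
The term indexed by $S$ lies in column $-|S|$, and the arrows are alternating sums of inclusions of chains.
\end{theorem}

\begin{proof}
First consider a smooth complete $Y$, and put $W^i=C^i(Y,\I^i_\red(\Lb))\subset C^i$. For $i\ge j$ we have $C^i(Y,\I^j_\red(\Lb))=2^{i-j}W^i$, and hence $\delta W^i\subset2W^{i+1}$. The reductions of the elements of $W^i$ are exactly the real loci of algebraic cycles, so
\[
 A^i=W^i+2C^i+\delta C^{i-1}.
\]
It follows that $\delta A^i\subset2A^{i+1}$. Thus $F_j^\bullet(Y,\Lb)$ is a complex containing $C^\bullet(Y,\I^j_\red(\Lb))$.

Its cohomology is $\HH^i(Y(\R),\Z(\Lb))$ for $i<j$, and $\HH^i_\alg(Y(\R),\Z(\Lb))$ for $i=j$. For $i>j$, division by $2^{i-j}$ identifies it with
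\[
 (A^i\cap\ker\delta)\big/\tfrac12\delta A^{i-1}=\HH^i_\alg(Y(\R),\Z(\Lb))\big/\beta_\Lb\,\hh^{i-1}_\alg(Y(\R)).
\]
By Theorem~\ref{thm:main}, the inclusion $C^\bullet(Y,\I^j_\red(\Lb))\subset F_j^\bullet(Y,\Lb)$ is a quasi-isomorphism.

Applying this to each $D_S$ and using d\'evissage, we may replace the term indexed by $S$ with the subcomplex of $C^\bullet(\bar X,\I^j_\red(\Lb))$ supported on $D_S$. The resulting double complex resolves $C^\bullet(X,\I^j_\red(\Lb))$. Indeed, a point of $X$ contributes only to column $0$. A point lying on exactly $q\ge1$ divisors contributes the augmented chain complex of a $(q-1)$-simplex, which is exact.
\end{proof}

\section{The unreduced cycle class map}\label{sec:unreduced}

\begin{corollary}\label{cor:kernel}
Let $X$ be smooth of depth $0$, for instance projective, with a line bundle $\Lb$.
\begin{enumerate}
\item For $j>i$ there is an exact sequence
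\begin{multline*}
 \HH^{i-1}(X(\R),\Z(\Lb))\to\HH^i(X,\I^j_\tor(\Lb))\to\HH^i(X,\I^j(\Lb))\\
 \xrightarrow{\gamma^i_j}\HH^i(X(\R),\Z(\Lb))\to\HH^{i+1}(X,\I^j_\tor(\Lb)).
\end{multline*}
For $j=i$ the same holds with $\HH^i_\alg(X(\R),\Z(\Lb))$ as the fourth term. In particular, for $j\ge i$ the kernel of $\gamma^i_j$ consists of the classes of cocycles with torsion coefficients.
\item A class in $\widetilde{\mathrm{CH}}{}^i(X,\Lb)$ vanishes in $\HH^i(X(\R),\Z(\Lb))$ if and only if it is represented by a cocycle whose coefficients have signature zero at every ordering.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the long exact sequences associated with the epimorphisms $\I^*\to\I^*_\red$ and $\mathbf K^{\mathrm{MW}}_*\to\I^*_\red$ and their kernels.
\end{proof}

The sheaf $\I^j_\tor$ vanishes on $X$ for $j>d$. So Lemma~\ref{lem:exact} shows, for any smooth $X$ and any $\Lb$, that
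\begin{equation}\label{eq:acyclic}
 \HH^*(X,\tk_j)=0\text{ for all }j\iff\HH^*(X,\I^j_\tor(\Lb))=0\text{ for all }j.
\end{equation}
Recall that \emph{linear} varieties are built from affine spaces by two operations: removing a closed linear subvariety from a linear variety, and gluing a closed linear subvariety to a linear open complement.

\begin{corollary}\label{cor:linear}
For smooth linear $X$, Theorems~\ref{thm:main} and~\ref{thm:formula} hold with $\I^j$ in place of $\I^j_\red$.
\end{corollary}

\begin{proof}
Since $\tk_*(\R)=0$, the cycle complexes of $\tk_*$ are acyclic on affine spaces. By localization they are acyclic on all linear varieties. Now use \eqref{eq:acyclic}.
\end{proof}

If $X$ is cellular, it has depth $0$ and all of $\hh^*(X(\R))$ is algebraic. The quotient in Theorem~\ref{thm:main}(c) is then isomorphic to $2\cdot\HH^i(X(\R),\Z(\Lb))$, and we recover both parts of \cite[Theorem~5.7]{HWXZ}. We finish by characterizing the projective varieties which satisfy its conclusion.

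\begin{theorem}\label{thm:converse}
Let $X$ be a nonempty smooth projective real variety with a line bundle $\Lb$. The following conditions are equivalent, and hence independent of $\Lb$.
\begin{enumerate}
\item The map $\gamma^i_j\colon\HH^i(X,\I^j(\Lb))\to\HH^i(X(\R),\Z(\Lb))$ is bijective for all $j\ge i$.
\item The map $\HH^i(X,\kk_j)\to\hh^i(X(\R))$ is injective for all $j\ge i$.
\item The map $\HH^i(X,\kk_j)\to\hh^i(X(\R))$ is bijective for all $j\ge i$.
\item $\HH^i(X,\I^j_\tor(\Lb))=0$ for all $i$ and $j$.
\end{enumerate}
They hold for $X\times X$ if and only if the Chow motive of $X$ with $\Z/2$-coefficients is a sum of Tate motives. In that case they also hold for $X$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Apply the four lemma to the map from
\[
 \HH^i(X,\I^{j+1}(\Lb))\to\HH^i(X,\I^j(\Lb))\to\HH^i(X,\kk_j)\to\HH^{i+1}(X,\I^{j+1}(\Lb))
\]
to the Bockstein sequence of $X(\R)$.

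(2)$\Rightarrow$(3). By the Milnor conjecture, the Bloch--Ogus spectral sequence reads
\[
 E_2^{i,j}=\HH^i(X,\kk_j)\Longrightarrow\HH^{i+j}_{\mathrm C_2}(X(\C),\Z/2).
\]
It is linear over $\Z/2[\epsilon]$. In each total degree $>2d$, both sides have the same dimension as $\hh^*(X(\R))$, so all differentials vanish there. By (2), $\epsilon$ acts injectively on $E_2$. Hence all differentials vanish in every degree.

Again by (2), $\bigoplus_jE_2^{i,j}$ is a free $\Z/2[\epsilon]$-module of rank $\dim\hh^i(X(\R))$. Choose homogeneous bases for all $i$, and let $(i_s,j_s)$, $1\le s\le n$, be the bidegrees of their elements. Then $j_s\ge i_s$. The equivariant cohomology is free on generators of degrees $i_s+j_s$, so by the Gysin sequence $\hh^*(X(\C))$ has a basis in these degrees. Poincar\'e duality on $X(\C)$ and on $X(\R)$ gives
\[
 \sum_s(i_s+j_s)=nd\qquad\text{and}\qquad\sum_s2i_s=nd.
\]
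So $j_s=i_s$ for all $s$, which proves (3).

(3)$\Rightarrow$(4). By Theorem~\ref{thm:mod2}, the map $\HH^i(X,\kk_j)\to\HH^i(X,\rr_j)$ is bijective for $j\ge i$. For $j<i$ both groups vanish. Hence all $\tk_j$ are acyclic, and \eqref{eq:acyclic} applies.

(4)$\Rightarrow$(1). By \eqref{eq:acyclic} and Theorem~\ref{thm:mod2}, condition (2) holds. So (3) holds, and all of $\hh^*(X(\R))$ is algebraic. Now (1) follows from Corollary~\ref{cor:kernel}.

Suppose that the mod~$2$ motive of $X$ is a sum of Tate motives. Then so is that of $X\times X$. Cohomology with coefficients in $\tk_*$ factors through mod~$2$ Chow motives, and it vanishes on Tate motives since $\tk_*(\R)=0$. By \eqref{eq:acyclic}, both $X$ and $X\times X$ satisfy (4).

Conversely, suppose that $X\times X$ satisfies (3). The case $i=j=0$ shows that $X$ has a real point. So $X$ is a retract of $X\times X$ and also satisfies (3). The Borel--Haefliger map is then bijective for both varieties, and we can use the familiar decomposition of the diagonal. Choose homogeneous bases $(a_s)$ and $(b_s)$ of $\Ch^*(X)$ which are dual under Poincar\'e duality on $X(\R)$. The identity $[\Delta_X]=\sum a_s\times b_s$ holds on real points, hence in $\Ch^d(X\times X)$. Its summands are orthogonal idempotents, each of which cuts out a Tate motive.
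\end{proof}

\begin{remark}
We do not know whether conditions (1)--(4) for $X$ alone force its mod~$2$ motive to be a sum of Tate motives.
\end{remark}

\begin{thebibliography}{HWXZ21}

\bibitem[AHW18]{AHW} A.~Asok, M.~Hoyois and M.~Wendt. Affine representability results in $\A^1$-homotopy theory II: principal bundles and homogeneous spaces. Geom.\ Topol.\ 22 (2018), 1181--1225.

\bibitem[BH21]{BH} T.~Bachmann and M.~Hoyois. Norms in motivic homotopy theory. Ast\'erisque 425, 2021.

\bibitem[BL26]{BL} O.~Benoist and S.~Lerbet. Separating components of real algebraic varieties by cohomological invariants. Preprint, arXiv:2610.18562.

\bibitem[BCR98]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy. Real algebraic geometry. Springer, 1998.

\bibitem[CD19]{CD} D.-C.~Cisinski and F.~D\'eglise. Triangulated categories of mixed motives. Springer, 2019.

\bibitem[CF64]{CF} P.~E.~Conner and E.~E.~Floyd. Differentiable periodic maps. Springer, 1964.

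\bibitem[D\'eg13]{Deg} F.~D\'eglise. Orientable homotopy modules. Amer.\ J.\ Math.\ 135 (2013), 519--560.

\bibitem[Hen25]{Hen} J.~Hennig. The real cycle class isomorphism for linear schemes. Preprint, arXiv:2511.02549.

\bibitem[HWXZ21]{HWXZ} J.~Hornbostel, M.~Wendt, H.~Xie and M.~Zibrowius. The real cycle class map. Ann.\ K-Theory 6 (2021), 239--317; arXiv:1911.04150.

\bibitem[Hoy15]{Hoy} M.~Hoyois. From algebraic cobordism to motivic cohomology. J.\ Reine Angew.\ Math.\ 702 (2015), 173--226.

\bibitem[IS88]{IS} F.~Ischebeck and H.-W.~Sch\"ulting. Rational and homological equivalence for real cycles. Invent.\ Math.\ 94 (1988), 307--316.

\bibitem[Jac17]{Jac} J.~A.~Jacobson. Real cohomology and the powers of the fundamental ideal in the Witt ring. Ann.\ K-Theory 2 (2017), 357--385.

\bibitem[Ler26]{Ler} S.~Lerbet. On the image of higher signature maps. Ann.\ K-Theory 11 (2026), 171--212.

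\bibitem[Lin81]{Lin} H.~Lindel. On the Bass--Quillen conjecture concerning projective modules over polynomial rings. Invent.\ Math.\ 65 (1981), 319--323.

\bibitem[MMW26]{MMW} L.~Mantovani, \'A.~K.~Matszangosz and M.~Wendt. Equivariant real cycle class map and Witt-sheaf cohomology of classifying spaces. Preprint, arXiv:2602.20367.

\bibitem[MP11]{MP} C.~McCrory and A.~Parusi\'nski. The weight filtration for real algebraic varieties. Topology of stratified spaces, MSRI Publ.\ 58, 2011, 121--160.

\bibitem[Mor04]{Mor04} F.~Morel. An introduction to $\A^1$-homotopy theory. ICTP Lect.\ Notes XV, 2004, 357--441.

\bibitem[Mor12]{Mor12} F.~Morel. $\A^1$-algebraic topology over a field. Lecture Notes in Mathematics 2052. Springer, 2012.

\bibitem[OVV07]{OVV} D.~Orlov, A.~Vishik and V.~Voevodsky. An exact sequence for $K^M_*/2$ with applications to quadratic forms. Ann.\ of Math.\ 165 (2007), 1--13.

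\bibitem[Ros96]{Ros} M.~Rost. Chow groups with coefficients. Doc.\ Math.\ 1 (1996), 319--393.

\bibitem[Sch95]{Sch} C.~Scheiderer. Purity theorems for real spectra and applications. Real analytic and algebraic geometry (Trento, 1992), de Gruyter, 1995, 229--250.

\bibitem[Tan23]{Tan23} F.~Tanania. Cellular objects in isotropic motivic categories. Geom.\ Topol.\ 27 (2023); arXiv:2102.04732.

\bibitem[Tan25]{Tan25} F.~Tanania. Real isotropic motivic spectra. Preprint, arXiv:2511.22560.

\bibitem[Vez01]{Vez} G.~Vezzosi. Brown--Peterson spectra in stable $\A^1$-homotopy theory. Rend.\ Sem.\ Mat.\ Univ.\ Padova 106 (2001), 47--64.

\bibitem[Vis22]{Vis} A.~Vishik. Isotropic motives. J.\ Inst.\ Math.\ Jussieu 21 (2022), 1271--1330; arXiv:1904.09263.

\bibitem[Voe98]{Voe} V.~Voevodsky. $\A^1$-homotopy theory. Doc.\ Math., Extra Vol.\ ICM I (1998), 579--604.

\end{thebibliography}
\end{document}
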